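\documentclass{article}
\usepackage{fullpage}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\eps}{\epsilon}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\E}{\mathrm{E}}
\newcommand{\View}{\mathrm{View}}
\newcommand{\concomp}{\mathrm{ConComp}}
\newcommand{\val}{\mathrm{val}}
\newcommand{\RR}{\mathrm{RR}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}

\title{Concurrent Composition Theorems for Unbounded Interaction\\ and for Approximate R\'enyi Differential Privacy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the privacy of several interactive mechanisms whose queries an adversary may interleave. Vadhan and Zhang proved that interleaving costs nothing in $f$-DP, provided that the mechanisms have finite communication. We remove this hypothesis. Messages may lie in arbitrary standard Borel spaces, the interaction may go on forever, and there may be countably many mechanisms. As in their work, the composition theorem comes from an exact simulation of each interactive mechanism by a non-interactive one.

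We then ask whether interleaving is free for the other variants of differential privacy. For approximate R\'enyi DP and approximate zCDP, which Haney et al.\ left open, we show that it is not, and we find the order of the loss. The R\'enyi parameters still add exactly, but the total failure probability $\delta$ grows. It becomes $\Theta(\delta\sqrt{\log(1/\delta)})$ for approximate $\rho$-zCDP with fixed $\rho$, and $\Theta(\delta\min\{(\alpha-1)\eps,\log(1/\delta)\})$ for approximate $(\alpha,\eps)$-RDP over a wide range of parameters.
\end{abstract}

\section{Introduction}

\subsection{Differential Privacy}

Fix a space of datasets with a symmetric neighboring relation. Differential privacy \cite{DMNS06} asks that the output distributions $P,Q$ of a mechanism on any two neighboring datasets be close. Its variants differ in how closeness is measured.

The \emph{trade-off function} $T(P,Q)$ maps a bound on the type I error of a test of $P$ against $Q$ to the least possible type II error. A mechanism is \emph{$f$-DP} if $T(P,Q)\ge f$ for all neighbors \cite{DRS22}. This includes $(\eps,\delta)$-DP. If $f_i=T(P_i,Q_i)$, then $\bigotimes_i f_i$ denotes $T(\bigotimes_iP_i,\bigotimes_iQ_i)$. It is the optimal guarantee for composing non-interactive $f_i$-DP mechanisms.

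R\'enyi DP (RDP) \cite{Mir17} and zero-concentrated DP (zCDP) \cite{BS16} use the divergences $D_\alpha(P\|Q)=\frac1{\alpha-1}\log\int p^\alpha q^{1-\alpha}$ for $\alpha>1$, where $p,q$ are densities. Their approximate versions allow a small probability of failure.

\begin{definition}[Approximate RDP and zCDP \cite{BS16,PS22}]
A mechanism is \emph{$\delta$-approximately $(\alpha,\eps)$-RDP} if, for all neighbors, there are distributions $P',Q'$ with
\[
P\ge(1-\delta)P',\qquad Q\ge(1-\delta)Q',\qquad D_\alpha(P'\|Q')\le\eps .
\]
It is \emph{$\delta$-approximately $\rho$-zCDP} if one such choice of $P',Q'$ has $D_\alpha(P'\|Q')\le\rho\alpha$ and $D_\alpha(Q'\|P')\le\rho\alpha$ for all $\alpha>1$.
\end{definition}

Under sequential composition, even with adaptively chosen mechanisms, the parameters $\eps$, $\rho$ and $\delta$ add \cite{BS16,PS22,WRRW23}.

\subsection{Interactive Differential Privacy}

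Queries $m$ and answers $a$ range over standard Borel spaces, such as $\{0,1\}^*$ or $\mathbb R^d$. Let $H_t$ be the set of histories of $t$ query--answer pairs. We write $\emptyset$ for the empty history and $hma$ for $h$ followed by $(m,a)$.

\begin{definition}[Interactive mechanisms and views]
An \emph{interactive mechanism} $\cM$ assigns to each dataset $x$ a Borel probability kernel $K_x(da\mid h,m)$, the law of its next answer. An \emph{adversary} $\cB$ has uniform coins $r\in[0,1]$ and chooses each query as a Borel function of $r$ and the history. The \emph{view} $\View(\cB\leftrightarrow\cM(x))$ consists of $r$ and the infinite transcript. The mechanism satisfies a privacy definition if the views of every adversary do.
\end{definition}

A mechanism with hidden state is covered by taking $K_x$ to be the conditional law of the answer given the visible history. One that halts is covered by repeating a dummy answer. An \emph{interactive post-processing} $\cP$ is a Borel kernel $S(da\mid y,h,m)$. We write $\cP(N)$ for the system that draws $y\sim N$ once and then answers using $S$.

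\subsection{Concurrent Composition}

The concurrent composition $\concomp(\cM_1,\cM_2,\dots)$ runs the mechanisms with independent randomness. On a query $(i,m)$ it passes $m$ to $\cM_i$, which sees only its own history. Vadhan and Wang \cite{VW21} introduced this operation and analyzed it for pure DP. Lyu \cite{Lyu22} treated $(\eps,\delta)$-DP, RDP and zCDP. Our starting point is the following theorem. In it, \emph{finite communication} means a fixed bound on the number and the bit length of the messages.

\begin{theorem}[\cite{VZ23}]\label{thm.vz}
On each pair of neighboring datasets, an interactive $f$-DP mechanism with finite communication is an interactive post-processing of a non-interactive $f$-DP mechanism. Hence the concurrent composition of $f_i$-DP mechanisms with finite communication is $\bigotimes_if_i$-DP.
\end{theorem}

The hypothesis excludes Gaussian or Laplace answers, real-valued queries, and the Sparse Vector Technique on a stream of unbounded length. The later $f$-DP results of Haney et al.\ \cite{HST23} and of Henzinger, Safavi and Vadhan \cite{HSV24} inherit it. Vadhan and Zhang also posed the general question of which variants of DP compose concurrently at no cost. Haney et al.\ record the cases of approximate RDP and approximate zCDP as open.

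\paragraph{Open Questions.} Is finite communication needed in Theorem~\ref{thm.vz}? Does the theorem have an analogue for approximate RDP and zCDP?

\subsection{Our Results on Concurrent Composition}

We answer both questions. First, no finiteness hypothesis is needed.

\begin{theorem}[Simulation of interactive $f$-DP mechanisms]\label{thm.sim}
For every trade-off function $f$ there are distributions $N,N'$ on $[0,1]$ with $T(N,N')=f$ and the following property. For every interactive $f$-DP mechanism $\cM$ and all neighbors $x,x'$, there is an interactive post-processing $\cP$ such that, for every adversary $\cB$,
\[
\View(\cB\leftrightarrow\cM(x))\equiv\View(\cB\leftrightarrow\cP(N)),\qquad
\View(\cB\leftrightarrow\cM(x'))\equiv\View(\cB\leftrightarrow\cP(N')).
\]
\end{theorem}

\begin{theorem}[Concurrent composition for $f$-DP]\label{thm.fdp}
Let $(\cM_i)$ be a finite or countable family of interactive mechanisms, where $\cM_i$ is $f_i$-DP. Then their concurrent composition is $\bigotimes_if_i$-DP.
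\end{theorem}

Second, approximate RDP and zCDP do compose concurrently, with no loss in $\eps$ or $\rho$ but with a larger $\delta$. Below, $C$ denotes an absolute constant and $C_\rho$ a constant depending only on $\rho$. A conclusion with $\delta'\ge1$ is vacuous.

\begin{theorem}[Concurrent composition for approximate RDP and zCDP]\label{thm.upper}
Let $\cM_1,\dots,\cM_k$ be interactive mechanisms, let $0<\delta\le1/2$ and $\sum_i\delta_i\le\delta$, and put $L=\log(2k/\delta)$.
\begin{enumerate}
\item[(a)] If $\cM_i$ is $\delta_i$-approximately $(\alpha,\eps_i)$-RDP and $\eps=\sum_i\eps_i>0$, then the concurrent composition is $\delta'$-approximately $(\alpha,\eps)$-RDP for
\[
\delta'=\frac{C\alpha}{(\alpha-1)(1-e^{-\alpha\eps})}\,\min\Big\{\delta L,\ \big(1+(\alpha-1)\eps\big)\delta+\alpha^2\delta^2L^2\Big\}.
\]
\item[(b)] If $\cM_i$ is $\delta_i$-approximately $\rho_i$-zCDP and $\rho=\sum_i\rho_i>0$, then the concurrent composition is $\delta'$-approximately $\rho$-zCDP for $\delta'=C_\rho\big(\delta\sqrt L+\delta^2L^3\big)$.
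\end{enumerate}
\end{theorem}

The growth of $\delta$ is unavoidable, even for two mechanisms with finite communication that answer three queries in total.

\begin{theorem}[Interleaving is not free]\label{thm.lower}
\leavevmode
\begin{enumerate}
\item[(a)] Let $\alpha\ge2$ and $\eps,\delta>0$, and suppose that $n=\big\lfloor\frac14\min\{(\alpha-1)\eps,\frac13\log\frac1{2\alpha\delta}\}\big\rfloor\ge1$. There are a $\delta$-approximately $(\alpha,\eps)$-RDP mechanism and an $(\alpha,\eps)$-RDP mechanism whose concurrent composition is not $(n\delta/150)$-approximately $(\alpha,2\eps)$-RDP.
\item[(b)] Let $\rho>0$, and let $\delta>0$ be small enough in terms of $\rho$. There are a $\delta$-approximately $\rho$-zCDP mechanism and a $\rho$-zCDP mechanism whose concurrent composition is not $\big(\delta\sqrt{\log(1/\delta)}/2000\big)$-approximately $2\rho$-zCDP.
\end{enumerate}
\end{theorem}

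The bounds match when $2\le k\le1/\delta$. Note that $\delta'\ge\delta$ is always necessary, since a mechanism may reveal its input with probability $\delta$. The optimal worst-case $\delta'$ is therefore
\[
\begin{array}{ll}
\Theta\big(\delta\sqrt{\log(1/\delta)}\big)&\text{for zCDP, with $\rho$ fixed and $\delta\to0$},\\[3pt]
\Theta\big(\delta\min\{(\alpha-1)\eps,\log(1/\delta)\}\big)&\text{for RDP, with $2\le\alpha\le\delta^{-1/3}$ and $(\alpha-1)\eps\ge1$}.
\end{array}
\]
We do not claim that Theorem~\ref{thm.upper} is tight outside these ranges, and we have not optimized the constants.

\subsection{Flows and Interactive Hypothesis Testing}

The proof of Theorem~\ref{thm.vz} works backward from the last round, and at each step it couples finitely many possible queries. We work forward from the first round. Our tool is a \emph{flow}, a function of the history that is a martingale against every adversary. We bound the privacy loss that remains available at each history by a flow. Flows of different mechanisms multiply, however the queries are interleaved.

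An $f$-DP guarantee is a family of bounds on Bayes risks, and the simulator needs one flow for each prior, depending convexly on the prior. Strassen's theorem provides such a family. The reflection theorem of descriptive set theory keeps it Borel.

An approximate RDP guarantee is also a family of bounds, one for each threshold at which the likelihood ratio could be clipped. Here the right threshold for one mechanism depends on the privacy loss already incurred in the others, so an interleaving adversary can move it. Each dyadic scale to which the threshold can be moved costs about $\delta$. Both the upper and the lower bounds come from counting these scales.

\subsection{Related Work}

Henzinger, Safavi and Vadhan \cite{HSV24} go beyond the finite setting of \cite{Lyu22} for $(\eps,\delta)$-DP, but they keep finite communication for $f$-DP. Taking a supremum over the adversary's continuations at each history is an idea of \cite{Lyu22,VZ23}. Regehr et al.\ \cite{RHL26} use a related Bellman equation to show that natural privacy filters are not free. Their losses come from adaptively chosen privacy parameters, whereas all our parameters are fixed in advance. Lemma~\ref{lem.sandwich} is in the spirit of robust superhedging \cite{BN15}. The clipped pair in Lemma~\ref{lem.dual} follows Huber's least favorable distributions \cite{Hub65}.

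\section{Flows and Their Majorants}\label{sec.flows}

Fix a mechanism and neighbors $x,x'$, and let $K=(K_x+K_{x'})/2$. Choose jointly Borel versions of $dK_x/dK$ and $dK_{x'}/dK$ that are nonnegative and sum to $2$. Let $p(h)$ and $q(h)$ be their products along $h$. Given an adversary and a time $t$, we write $\E$ for expectation over the coins and the first $t$ rounds when the answers are drawn from $K$. With respect to this law, the first $t$ rounds of the two views have densities $p$ and $q$. We abbreviate
\[
KX(h,m)=\int X(hma)\,K(da\mid h,m).
\]

\begin{definition}[Flows]
Let $X\ge0$ be a Borel function of the history that is bounded on each $H_t$. It is a \emph{flow} if $KX(h,m)=X(h)$ for all $h,m$, and a \emph{subflow} if $KX(h,m)\ge X(h)$ for all $h,m$. We write $|X|=X(\emptyset)$ and $\val(X)=\sup_{\cB,t}\E X$.
\end{definition}

Thus $p$ and $q$ are flows, and every flow has $\E X=|X|$. By Jensen's inequality, a nonnegative convex function of flows is a subflow if it is bounded on each $H_t$.

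For a concurrent composition, we answer queries to $\cM_i$ with its own kernel $K_i$, and we evaluate functions attached to $\cM_i$ on its own history. The views then have densities $\prod_ip_i$ and $\prod_iq_i$. Each round changes only one factor of such a product. So for flows $X_1,\dots,X_k$ of distinct mechanisms and every concurrent adversary,
\begin{equation}\label{eq.product}
\E\prod_iX_i=\prod_i|X_i|.
\end{equation}

A function $U$ is \emph{upper semianalytic} if all the sets $\{U>c\}$ are analytic. For bounded functions on standard Borel spaces, this property is preserved by taking the supremum over one variable and by integrating against a Borel kernel. Moreover, such a supremum is attained to within any $\eta>0$ by a universally measurable selector \cite[Propositions 7.47, 7.48, 7.50]{BS78}.

\begin{lemma}[Value function]\label{lem.value}
Let $X\le Y$, where $X$ is a subflow and $Y$ is a flow. Put $U^0=X$, $U^{n+1}(h)=\sup_mKU^n(h,m)$ and $U=\sup_nU^n$. Then $U$ is upper semianalytic, $X\le U\le Y$, $KU(h,m)\le U(h)$ for all $h,m$, and $U(\emptyset)\le\val(X)$.
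\end{lemma}

\begin{proof}
By induction, $U^n$ is upper semianalytic and $U^n\le U^{n+1}\le Y$. Monotone convergence gives $KU\le U$. Fix $n$, and in round $j\le n$ use an $\eta$-optimal selector for the supremum that defines $U^{n-j+1}$. Round by round, replace the selector by a Borel map that agrees with it almost surely under the law of the current history. The resulting adversary has $\E X\ge U^n(\emptyset)-n\eta$ at time $n$. Now let $\eta\to0$.
\end{proof}

The function $U$ need not be Borel, but we can enlarge it to a Borel function at no cost. A property $\Phi$ of subsets of a standard Borel space $Z$ is called \emph{$\Pi^1_1$ on $\Sigma^1_1$} if $\{y:\Phi(N_y)\}$ is coanalytic for every analytic family $N\subseteq Y\times Z$ with $Y$ standard Borel. The first reflection theorem says that an analytic set with such a property is contained in a Borel set with the same property \cite[Theorem 35.10, applied to complements]{Kec95}.

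\begin{lemma}[Borel majorants]\label{lem.borel}
Let $U,Y$ be as in Lemma~\ref{lem.value}, and let $c\ge U$ be a Borel function on $H_t$. There is a Borel function $G$ on $H_{t+1}$ with $U\le G\le Y$ and $KG(h,m)\le c(h)$ for all $h,m$.
\end{lemma}

\begin{proof}
Let $b$ bound $Y$ on $H_{t+1}$. For $N\subseteq H_{t+1}\times[0,b]$, let $\Phi(N)$ say that for all $h,m$ the section $N_{h,m}$ has measure at most $c(h)$ under $K(\cdot\mid h,m)\otimes\mathrm{Leb}$. In an analytic family, this measure is an upper semianalytic function of the parameter and of $(h,m)$. So $\Phi$ fails for an analytic set of parameters, and $\Phi$ is $\Pi^1_1$ on $\Sigma^1_1$.

The set $\{(h',s):0\le s<U(h')\}$ is analytic. It satisfies $\Phi$ because $KU\le U\le c$. Take a Borel superset $N$ satisfying $\Phi$, and put $G(h')=\min\{\mathrm{Leb}(N_{h'}),Y(h')\}$.
\end{proof}

\begin{lemma}[Sandwich property]\label{lem.sandwich}
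Let $X\le Y$, where $X$ is a subflow and $Y$ is a flow, and let $\val(X)\le c\le|Y|$. There is a flow $M$ with $X\le M\le Y$ and $|M|=c$.
\end{lemma}

\begin{proof}
Put $M(\emptyset)=c$. Suppose that $M$ is Borel on $H_t$ and satisfies $U\le M\le Y$ there. Lemma~\ref{lem.borel} gives $G$ with $KG(h,m)\le M(h)\le KY(h,m)$. On $H_{t+1}$ put $M=G+\xi(Y-G)$, where
\[
\xi(h,m)=\frac{M(h)-KG(h,m)}{Y(h)-KG(h,m)}\in[0,1]
\]
and $0/0=0$. Then $KM(h,m)=M(h)$ and $U\le M\le Y$ on $H_{t+1}$.
\end{proof}

\section{Concurrent Composition of $f$-DP}

For a finite measure $\nu$ on $[0,1]$, let $\Pi_\nu(\tau)=\int|y-\tau|\,\nu(dy)$. Two such measures with equal mass and first moment are in convex order if and only if their functions $\Pi$ are ordered on $[0,1]$.

We use the following measurable form of Strassen's theorem \cite[Theorem 1.3]{LV17}. If two probability kernels into $\mathbb R$ have finite first moments and are in convex order at every parameter value, then they admit martingale couplings that depend measurably on the parameter. We also use that Borel kernels on products of standard Borel spaces can be disintegrated measurably in the parameter \cite[Proposition 7.27]{BS78}.

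Choose $P_f,Q_f$ with $T(P_f,Q_f)=f$. Let $\nu$ be the image of $P_f+Q_f$ under the statistic $y=dQ_f/d(P_f+Q_f)$. Put $N(dy)=(1-y)\nu(dy)$ and $N'(dy)=y\,\nu(dy)$. The statistic is sufficient, so $T(N,N')=f$.

For $\tau\in[0,1]$, the Bayes risk formula gives
\[
\int|(1-\tau)\,dQ-\tau\,dP|=1-2\min_{s\in[0,1]}\{\tau s+(1-\tau)T(P,Q)(s)\}.
\]
For $(P,Q)=(N,N')$ the left side is $\Pi_\nu(\tau)$. Hence, if $\cM$ is $f$-DP, the subflow $X_\tau=|(1-\tau)q-\tau p|$ has $\val(X_\tau)\le\Pi_\nu(\tau)$. It lies below the flow $Y_\tau=(1-\tau)q+\tau p$. Let $U_\tau$ be its value function. Then $U_\tau(h)$ is convex in $\tau$, because it is built from $X_\tau$ by integrals and suprema.

\begin{lemma}[A flow of measures]\label{lem.measures}
If $\cM$ is $f$-DP, there are measures $\nu_h$ on $[0,1]$, Borel in $h$, such that $\nu_\emptyset=\nu$ and, for all $h,m$,
\[
\int(1-y)\,d\nu_h=p(h),\qquad\int y\,d\nu_h=q(h),\qquad\int\nu_{hma}\,K(da\mid h,m)=\nu_h .
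\]
\end{lemma}

\begin{proof}
We induct on the length of $h$, and we maintain in addition that $\Pi_{\nu_h}(\tau)\ge U_\tau(h)$ for all $\tau\in[0,1]$. This holds at $\emptyset$ by Lemma~\ref{lem.value}. Suppose that $\nu_h$ has been defined on $H_t$.

For each rational $\tau\in[0,1]$, Lemma~\ref{lem.borel} gives a Borel function $G_\tau$ on $H_{t+1}$ with $U_\tau\le G_\tau\le Y_\tau$ and $KG_\tau(h,m)\le\Pi_{\nu_h}(\tau)$. Let $W_\tau$ be the lower convex envelope
\[
W_\tau=\inf\{\lambda G_r+(1-\lambda)G_s:\ r,s\in\mathbb Q\cap[0,1],\ \lambda\in[0,1],\ \lambda r+(1-\lambda)s=\tau\}.
\]
It is Borel in the history and convex in $\tau$. Since $U_\tau$ is convex and $Y_\tau$ is affine, $X_\tau\le U_\tau\le W_\tau\le Y_\tau$.

Fix $h'=hma$. We have $X_\tau=Y_\tau$ at $\tau=0$ and $\tau=1$. So $W_\tau(h')$, extended by $|q(h')-\tau(p(h')+q(h'))|$ outside $[0,1]$, is convex on $\mathbb R$. Half of its second derivative is a measure $\kappa_{h'}$ on $[0,1]$ with mass $p(h')+q(h')$, first moment $q(h')$, and $\Pi_{\kappa_{h'}}(\tau)=W_\tau(h')$. Its distribution function is obtained from the right derivative of $W$, so $\kappa_{h'}$ is Borel in $h'$.

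The average $\bar\kappa_{h,m}=\int\kappa_{hma}\,K(da\mid h,m)$ has the same mass and first moment as $\nu_h$, because $p$ and $q$ are flows. Also $\Pi_{\bar\kappa_{h,m}}\le\Pi_{\nu_h}$ at rational points, and hence everywhere by continuity. Normalizing, coupling and disintegrating, we obtain a Borel kernel $\pi_{h,m}(y,dy')$ on $[0,1]$ with
\[
\bar\kappa_{h,m}\pi_{h,m}=\nu_h,\qquad\int y'\,\pi_{h,m}(y,dy')=y .
\]
We make the second identity hold for every $y$ by using the point mass at $y$ on the Borel null set where it fails. We also use point masses when $\nu_h=0$.

Define $\nu_{hma}=\kappa_{hma}\pi_{h,m}$. These measures average to $\nu_h$. Each has the same mass and first moment as $\kappa_{hma}$. Finally, Jensen's inequality gives $\Pi_{\nu_{hma}}(\tau)\ge W_\tau(hma)\ge U_\tau(hma)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm.sim}]
The measure $K(da\mid h,m)\,\nu_{hma}(dy)$ has $y$-marginal $\nu_h$. So there is a Borel kernel $S$ with
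\begin{equation}\label{eq.sim}
\nu_h(dy)\,S(da\mid y,h,m)=K(da\mid h,m)\,\nu_{hma}(dy)\qquad\text{for all }h,m.
\end{equation}
Let $\cP$ be given by $S$. Fix $\cB$, and let $\Lambda_t(dr,dh)$ be the law of its coins and the first $t$ rounds against $K$. By \eqref{eq.sim} and induction on $t$, the joint law of $(r,h,y)$ against $\cP(N)$ is
\[
\Lambda_t(dr,dh)\,(1-y)\,\nu_h(dy).
\]
Integrating out $y$ gives $p(h)\Lambda_t(dr,dh)$, which is the law against $\cM(x)$. The law of the infinite view is determined by these marginals. The argument for $x'$ is the same, with $y$ in place of $1-y$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm.fdp}]
Replace every $\cM_i$ by $\cP_i(N_i)$, with independent inputs $y_i$. Let $h^i$ be the part of $h$ that belongs to $\cM_i$. Each round involves one mechanism, so the same induction shows that $(r,h,(y_i))$ has law
\[
\Lambda_t(dr,dh)\bigotimes_i(1-y_i)\,\nu_{i,h^i}(dy_i).
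\]
All but finitely many of the factors are the probability measures $N_i$. Integrating out $(y_i)$ gives the density $\prod_ip_i(h^i)$, so the view is unchanged. The same holds for $x'$. The two views are therefore obtained from $\bigotimes_iN_i$ and $\bigotimes_iN_i'$ by one and the same post-processing.
\end{proof}

\section{Concurrent Composition of Approximate R\'enyi DP and zCDP}

We write $\beta=\alpha-1$ and $R=e^{\beta\eps}$, and similarly $R_i=e^{\beta\eps_i}$. Let $F(p,q)=p^\alpha q^{-\beta}$, with $F(0,0)=0$ and $F(p,0)=\infty$ for $p>0$. For $s\ge0$, let
\[
\Psi_s(p,q)=\min_{0\le u\le p}\{F(u,q)+s(p-u)\}.
\]
The minimum is attained at $u=\min\{p,\lambda q\}$, where $\alpha\lambda^\beta=s$. The function $\Psi_s$ is continuous, convex, positively homogeneous, nonincreasing in $q$, and at most $sp$. As $s$ grows, $\Psi_s$ is nondecreasing and $\Psi_s/s$ is nonincreasing.

For a pair of views, $\int\Psi_s(p,q)$ is the increasing limit of the same integral for the first $t$ rounds. This follows from Jensen's inequality and martingale convergence of the densities with respect to $P+Q$. It therefore suffices to prove bounds on $\E\Psi_s$ that are uniform in $t$.

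\subsection{A Dual Description of the Guarantees}

If $P\ge(1-\delta)P'$, $Q\ge(1-\delta)Q'$ and $D_\alpha(P'\|Q')\le\eps$, then taking $u=(1-\delta)p'$ gives
\begin{equation}\label{eq.easy}
\int\Psi_s(p,q)\le(1-\delta)R+s\delta\qquad\text{for all }s\ge0.
\end{equation}
The next lemma is an approximate converse. Its witnesses do not depend on the order $\alpha$, which is what we need for zCDP.

\begin{lemma}\label{lem.dual}
Let $\eps,\delta_0>0$. Suppose that $\int\Psi_\mu(p,q)$ and $\int\Psi_\mu(q,p)$ are at most $R+\delta_0(\mu-R)$ for all $\mu\ge\alpha R$. Let $2\delta_0/(1-e^{-\alpha\eps})\le\delta'<1$. Then there are distributions $P',Q'$, depending only on $P,Q,\delta'$, such that $P\ge(1-\delta')P'$, $Q\ge(1-\delta')Q'$, and both $D_\alpha(P'\|Q')$ and $D_\alpha(Q'\|P')$ are at most $\eps$.
\end{lemma}

\begin{proof}
If the total variation distance is at most $\delta'$, take $P'=Q'$ proportional to $\min\{p,q\}$. Assume that it is larger. Letting $\mu\to\infty$ shows that $P(q=0)$ and $Q(p=0)$ are at most $\delta_0<\delta'$. So there are $0<\lambda_0<1<\lambda_1$ such that
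\[
u=\min\{p,\lambda_1q\}\quad\text{and}\quad v=\min\{q,p/\lambda_0\}
\]
both have integral $1-\delta'$. Let $P',Q'$ be their normalizations. The construction is symmetric, so it suffices to bound $D_\alpha(P'\|Q')$. Suppose that it exceeds $\eps$.

The ratio $\ell=u/v$ lies in $[\lambda_0,\lambda_1]$. Hence $\lambda_1^\beta>R$, and $\mu=\alpha\lambda_1^\beta$ exceeds $\alpha R$. We have $v<q$ only where $\ell=\lambda_0$, so convexity gives $F(u,v)\le F(u,q)+\beta\lambda_0^\alpha(q-v)$. Also $F(u,q)=\Psi_\mu(p,q)-\mu(p-u)$. Integrating, and using $\lambda_0^\alpha\le\lambda_0$, gives
\[
(1-\delta')R<R+\delta_0(\mu-R)-\mu\delta'+\beta\lambda_0\delta'.
\]
That is,
\begin{equation}\label{eq.gap}
\delta'(\mu-R-\beta\lambda_0)<\delta_0(\mu-R).
\end{equation}

We now bound the left side from below. Under $Q'$, the ratio $\ell$ has mean $1$. Bounding the convex function $\ell^\alpha-\ell$ by its chord on $[\lambda_0,\lambda_1]$, and using $\lambda_1>e^\eps$, gives
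\[
R-1<\frac{1-\lambda_0}{\lambda_1-\lambda_0}(\lambda_1^\alpha-\lambda_1)\le\frac{(1-\lambda_0)(\lambda_1^\beta-1)}{1-e^{-\eps}}.
\]
Put $w=(\lambda_1^\beta-1)/(R-1)>1$ and $y=\mu-\alpha R=\alpha(w-1)(R-1)$. Then $1-\lambda_0\ge(1-e^{-\eps})/w$ and $y\ge\beta(1-e^{-\eps})(w-1)$. Since $w-1+1/w\ge1$, we get $y+\beta(1-\lambda_0)\ge\beta(1-e^{-\eps})$. Therefore
\[
\mu-R-\beta\lambda_0=y+\beta(R-1)+\beta(1-\lambda_0)\ge\max\{y,\ \beta R(1-e^{-\alpha\eps})\}\ge\tfrac12(1-e^{-\alpha\eps})(\mu-R),
\]
where the last step uses $\mu-R=y+\beta R$. This contradicts \eqref{eq.gap}.
\end{proof}

\subsection{Decomposing One Mechanism into Scales}

\begin{lemma}\label{lem.scales}
Let $\cM$ be $\delta$-approximately $(\alpha,\eps)$-RDP, with $0<\delta<1$. Let $s_0\ge R$, $s_j=2^js_0$ and $n=\lceil\log_2(1/\delta)\rceil$. There are flows $A,D_1,\dots,D_n,D_*$ with $|A|=(1-\delta)R+s_0\delta$, $|D_j|=\delta$ and $|D_*|\le2\delta$ such that
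\begin{equation}\label{eq.scales}
\Psi_s(p,q)\le A+\sum_{j:\,s_{j-1}<s}s_{j-1}D_j+sD_*\qquad\text{for all }s\ge0.
\end{equation}
Moreover, the flow $B=D_*+\sum_jD_j$ has $|B|\le\delta\log_2(8/\delta)$, and \eqref{eq.scales} implies $F((p-B)_+,q)\le A$.
\end{lemma}

\begin{proof}
By \eqref{eq.easy}, $\val(\Psi_{s_j}(p,q))\le c_j:=(1-\delta)R+s_j\delta$. Apply Lemma~\ref{lem.sandwich} for $j=n,n-1,\dots,0$. Use the upper flow $s_np$ at the first step, and the flow just obtained at each later step. This gives flows $M_0\le\dots\le M_n$ with $M_j\ge\Psi_{s_j}(p,q)$ and $|M_j|=c_j$. Put
\[
A=M_0,\qquad D_j=(M_j-M_{j-1})/s_{j-1},\qquad D_*=M_n/s_n .
\]
The masses are as claimed because $s_n\ge R/\delta$. For $s\le s_n$, \eqref{eq.scales} follows from the monotonicity of $\Psi_s$. For $s>s_n$, it follows from that of $\Psi_s/s$.

In particular, $\Psi_s(p,q)\le A+sB$ for all $s$. If $q=0$, then $\Psi_s=sp$, so $p\le B$. If $q>0$ and $p>B$, take $s=\alpha((p-B)/q)^\beta$. Then $\Psi_s(p,q)=F(p-B,q)+sB$, which gives the last claim.
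\end{proof}

\subsection{Combining the Mechanisms}

From here on, $p=\prod_ip_i$ and $q=\prod_iq_i$ refer to the composition. A subscript $-i$ omits the $i$th factor, and we write $\ell=p/q$ and $F_i=F(p_i,q_i)$. Let $\delta_i>0$, $\delta=\sum_i\delta_i<1$ and $\bar\delta=\sum_i\delta_i\log_2(8/\delta_i)$.

\begin{proposition}\label{prop.main}
Let $\cM_i$ be $\delta_i$-approximately $(\alpha,\eps_i)$-RDP, let $\eps=\sum_i\eps_i$, and let $\mu\ge R$. For every concurrent adversary the following hold.
\begin{enumerate}
\item[(i)] $\E\Psi_\mu(p,q)\le R+\mu\bar\delta$.
\item[(ii)] If $\cM_i$ is also $\delta_i$-approximately $(\gamma,\eps_i')$-RDP for some $\gamma>1$, and $\eps'=\sum_i\eps_i'$, then
\[
\E\Psi_\mu(p,q)\le R+C\mu\Big[\Big(1+\beta\eps'+\frac\beta{\gamma-1}\Big)\delta+(\alpha^2+\gamma)\bar\delta^2\Big].
\]
\end{enumerate}
\end{proposition}

\begin{proof}[Proof of (i)]
Apply Lemma~\ref{lem.scales} to $\cM_i$ with $s_0=R_i$, so that $|A_i|=R_i$. Put $u=\prod_i(p_i-B_i)_+$. Then
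\begin{equation}\label{eq.coarse}
F(u,q)\le\prod_iA_i,\qquad p-u\le\sum_iB_ip_{-i}.
\end{equation}
By \eqref{eq.product}, the right sides have expectations $R$ and at most $\bar\delta$.
\end{proof}

Part (i) pays for every scale. In part (ii) we pay for a scale only to the extent that the other mechanisms can move the threshold there.

\begin{proof}[Proof of (ii)]
Since $\Psi_\mu/\mu$ is nonincreasing, the case $\mu>R/\delta$ follows from the case $\mu=R/\delta$. So assume $R\le\mu\le R/\delta$. Apply Lemma~\ref{lem.scales} to $\cM_i$ with $s_{i,0}=\mu R_i/R$, and let $n_i$ be the number of scales. Then
\begin{equation}\label{eq.A}
\prod_i|A_i|\le Re^{\delta\mu/R}\le R+2\delta\mu .
\end{equation}

\paragraph{Step 1: a pointwise bound.} Let $\theta(w)=\min\{w,1/w\}$ on $[0,\infty]$. We claim that, wherever $p>0$,
\begin{equation}\label{eq.point}
\Psi_\mu(p,q)\le\prod_iA_i
+16\mu\sum_ip_{-i}\Big(D_{i,*}+\sum_{j=1}^{n_i}D_{i,j}\,\theta\Big(\frac{\ell_{-i}^\beta s_{i,j-1}}{16\mu}\Big)\Big)
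+4\alpha^2\mu\sum_{i\ne i'}B_iB_{i'}\,p_{-\{i,i'\}}.
\end{equation}
Increasing $q_i$ preserves \eqref{eq.scales}, so by continuity we may assume that all $q_i>0$. Put $Z=\Psi_{16\mu}(p,q)$ and $y_i=(1-A_i/F_i)_+$. We first show that
\begin{equation}\label{eq.cases}
\Psi_\mu(p,q)\le\prod_iA_i+\sum_i(Z-A_iF_{-i})_++4\mu p\sum_{i\ne i'}y_iy_{i'}.
\end{equation}

\emph{Case 1: $\alpha\ell^\beta\le16\mu$.} Here $Z=F(p,q)$. So
\[
\Psi_\mu(p,q)-\prod_iA_i\le Z\Big(1-\prod_i(1-y_i)\Big)\le Z\sum_iy_i=\sum_i(Z-A_iF_{-i})_+ .
\]

\emph{Case 2: $w:=\alpha\ell^\beta/(16\mu)>1$.} The formula for the minimizer gives
\[
\frac{\Psi_\mu(p,q)}{Z}=\frac1{16}\cdot\frac{\alpha-\beta(16w)^{-1/\beta}}{\alpha-\beta w^{-1/\beta}}\le\frac{1+\log16}{16}<\frac14 .
\]
Let $i$ maximize $y_i$. If $A_iF_{-i}\le Z/2$, then the middle term of \eqref{eq.cases} is at least $Z/2$. If $A_iF_{-i}>Z/2$ and $\sum_{i'\ne i}y_{i'}\le1/2$, then the first term is at least $A_iF_{-i}\prod_{i'\ne i}(1-y_{i'})\ge Z/4$. In the remaining case, $S=\sum_jy_j$ satisfies
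\[
\sum_{j\ne j'}y_jy_{j'}\ge S(S-y_i)>1/4,
\]
so the last term is at least $\mu p\ge\Psi_\mu(p,q)$. This proves \eqref{eq.cases}.

To deduce \eqref{eq.point}, note that $A_i/F_i\ge(1-B_i/p_i)_+^\alpha$, so $y_i\le\alpha B_i/p_i$. This gives the last term. For the middle term, put $\sigma=16\mu\ell_{-i}^{-\beta}$. Then $Z=F_{-i}\Psi_\sigma(p_i,q_i)$ and $F_{-i}=16\mu p_{-i}/\sigma$. Apply \eqref{eq.scales} with $s=\sigma$, and use $s_{i,j-1}/\sigma=\theta(s_{i,j-1}/\sigma)$ when $s_{i,j-1}<\sigma$.

\paragraph{Step 2: the privacy loss of the other mechanisms.} Fix $i,j$, and let $\Pr_{ij}$ be the probability measure with density $D_{i,j}p_{-i}/\delta_i$. Put $z=\log\ell_{-i}$. We claim that, for $\tau\ge0$,
\begin{equation}\label{eq.tail}
\Pr\nolimits_{ij}(|z|>\tau)\le4\gamma\bar\delta+4e^{(\gamma-1)(\eps'-\tau)}.
\end{equation}
Apply \eqref{eq.coarse} at order $\gamma$ to the mechanisms other than $\cM_i$. Multiply by $D_{i,j}/\delta_i$ and use \eqref{eq.product}. We obtain a function $u\le p_{-i}$ such that, under $\Pr_{ij}$, the mean of $1-u/p_{-i}$ is at most $\bar\delta$, and the mean of $(u/p_{-i})^\gamma e^{(\gamma-1)z}$ is at most $e^{(\gamma-1)\eps'}$.

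By Markov's inequality, $u/p_{-i}\ge1-1/(2\gamma)$ except with probability $2\gamma\bar\delta$. When this holds, $(u/p_{-i})^\gamma\ge1/2$. Hence $\Pr_{ij}(z>\tau)$ is at most half the right side of \eqref{eq.tail}. On the event $z<-\tau$ we have $p_{-i}\le q_{-i}$, so the same argument with $x,x'$ exchanged bounds its probability.

\paragraph{Step 3: summing over the scales.} Put $\tau_j=\log(16\mu/s_{i,j-1})$. These numbers form an arithmetic progression with step $\log2$. The factor $\theta$ in \eqref{eq.point} equals $e^{-|\beta z-\tau_j|}$, so its mean under $\Pr_{ij}$ is at most
\[
e^{-|\tau_j|/2}+\Pr\nolimits_{ij}\big(|z|>|\tau_j|/(2\beta)\big).
\]
Sum over $j$. Use the trivial bound $1$ on the probability when $|\tau_j|\le2\beta\eps'$, and use \eqref{eq.tail} otherwise. The total is at most
\[
C\Big(1+\beta\eps'+\frac\beta{\gamma-1}\Big)+4\gamma n_i\bar\delta .
\]
Now take expectations in \eqref{eq.point}, using \eqref{eq.product}, \eqref{eq.A}, $\sum_i\delta_in_i\le\bar\delta$ and $\sum_i|B_i|\le\bar\delta$.
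\end{proof}

\subsection{Proof of the Composition Theorem}

\begin{proof}[Proof of Theorem~\ref{thm.upper}]
Raise each $\delta_i$ to at least $\delta/k$. This changes $\delta$ by at most a factor of $2$, so we may assume that $\delta=\sum_i\delta_i$ and $\delta_i\ge e^{-L}$. We may also assume $\delta\le1/4$, since otherwise the conclusion is vacuous for large constants. Then $L\ge1$ and $\bar\delta=O(\delta L)$. For $\mu\ge\alpha R$ we have
\begin{equation}\label{eq.mu}
\beta R\le\mu-R,\qquad\mu\le\frac\alpha\beta(\mu-R).
\end{equation}
Part (a) follows from Proposition~\ref{prop.main} with $\gamma=\alpha$, together with \eqref{eq.mu} and Lemma~\ref{lem.dual}.

For part (b), implied constants may depend on $\rho$. Put $\Delta=\delta\sqrt L+\delta^2L^3$. We show that for every $\alpha>1$, with $\eps_i=\rho_i\alpha$ and $\eps=\rho\alpha$,
\begin{equation}\label{eq.goal}
\E\Psi_\mu(p,q)\le R+O(\Delta)(\mu-R)\qquad\text{for all }\mu\ge\alpha R.
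\end{equation}
The same then holds with $p,q$ exchanged. Since $1-e^{-\alpha\eps}\ge1-e^{-\rho}$, Lemma~\ref{lem.dual} applies at all orders with a single $\delta'=O(\Delta)$ and a single pair $P',Q'$.

Let $\kappa=1+2\rho+2\sqrt{\rho L}$ and $\beta_1=(1+1/\rho)\sqrt L$. We distinguish three ranges of $\beta$.

\paragraph{Case 1: $1/\kappa\le\beta\le\beta_1$.} Proposition~\ref{prop.main}(ii) with $\gamma=2$ gives
\begin{equation}\label{eq.mid}
\E\Psi_\mu(p,q)\le R+\mu\cdot O(\alpha\delta+\alpha^2\delta^2L^2)\qquad\text{for all }\mu\ge R.
\end{equation}
In this range $\alpha^2/\beta=O(\sqrt L)$ and $\alpha^3/\beta=O(L)$. So \eqref{eq.goal} follows from \eqref{eq.mu}.

\paragraph{Case 2: $\beta>\beta_1$.} Use \eqref{eq.mid} at the order $\alpha_0=1+\sqrt L$, with $\mu_0=e^{\rho\alpha_0(\alpha_0-1)}/\delta$. Define $\lambda$ by $\alpha_0\lambda^{\alpha_0-1}=\mu_0$. At this order $\Psi_{\mu_0}\ge\mu_0(p-\lambda q)_+$, so $\E(p-\lambda q)_+=O(\Delta)$. Also
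\[
\log\lambda\le\rho\alpha_0+\sqrt L\le\rho\alpha .
\]
At order $\alpha$, therefore, $u=\min\{p,\lambda q\}$ has $F(u,q)\le Ru$. Hence $\Psi_\mu(p,q)\le Rp+(\mu-R)(p-\lambda q)_+$, which gives \eqref{eq.goal}.

\paragraph{Case 3: $\beta<1/\kappa$.} Put $\Lambda=e^\kappa$. For a $\rho$-zCDP pair, Chernoff's bound shows that the privacy loss exceeds $\kappa$ with probability at most $e^{-(\kappa-\rho)^2/(4\rho)}\le e^{-L}\le\delta_i$. So $(p_i-\Lambda q_i)_+$ and $(q_i-\Lambda p_i)_+$ both have value at most $2\delta_i$. Lemma~\ref{lem.sandwich} gives a flow $B_i$ with
\[
(p_i-\Lambda q_i)_+\le B_i\le p_i,\qquad|B_i|=2\delta_i .
\]
Then $u_i=p_i-B_i$ is a flow with $u_i\le\Lambda q_i$. Put $s=\alpha\Lambda^\beta$ and $\lambda=1/(4\Lambda)$. We claim that
\begin{equation}\label{eq.small}
F(u_i,q_i)\le\Psi_s(p_i,q_i)-\big(1-\beta(\kappa+3)\big)B_i+\beta(q_i-\Lambda p_i)_+ .
\end{equation}
This is clear if $q_i=0$. Otherwise $F(u_i,q_i)=\Psi_s(u_i,q_i)$, and
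\[
\frac{\partial}{\partial v}\Psi_s(v,q_i)=\alpha\min\{v/q_i,\Lambda\}^\beta\ge1+\beta\log\lambda-\beta\big(\log(\lambda q_i/v)\big)_+ .
\]
Integrate over $v\in[u_i,p_i]$. The last logarithm integrates to $0$ if $u_i\ge\lambda q_i$, and to at most $\lambda q_i$ otherwise. In the latter case there are two possibilities. Either $p_i\ge2\lambda q_i$, and then $B_i\ge\lambda q_i$. Or $\Lambda p_i<q_i/2$, and then $(q_i-\Lambda p_i)_+\ge\lambda q_i$. Since $1+\log4<3$, this proves \eqref{eq.small}.

Both $R_i$ and $s$ are $1+O(\beta\kappa)$, because $\beta\kappa<1$ and $\eps_i\le2\rho\le\kappa$. So \eqref{eq.easy} and \eqref{eq.small} give
\[
\val(F(u_i,q_i))\le(1-\delta_i)R_i+s\delta_i-2\delta_i+O(\beta\kappa\delta_i)\le(1-2\delta_i)R_i\big(1+O(\beta\kappa\delta_i)\big).
\]
The subflow $F(u_i,q_i)$ is at most $3p_i$. Lemma~\ref{lem.sandwich}, with a large multiple of $p_i$ as the upper flow, gives a flow $A_i\ge F(u_i,q_i)$ whose mass is the right side above.

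Take $u=\prod_iu_i$, whose expectation is $m=\prod_i(1-2\delta_i)\ge1-2\delta$. By \eqref{eq.product},
\[
\E\Psi_\mu(p,q)\le mR\big(1+O(\beta\kappa\delta)\big)+\mu(1-m)\le R+2\delta(\mu-R)+O(\kappa\delta)\,\beta R .
\]
As $\kappa=O(\sqrt L)$, \eqref{eq.goal} follows from \eqref{eq.mu}.
\end{proof}

\section{Lower Bounds for Concurrent Composition}

The dataset is now a single bit. Let $\RR_z$ be randomized response with log-odds $z\ge0$. For its two output distributions, in either order, $e^{(\gamma-1)D_\gamma}=1+g_\gamma(z)$, where
\[
g_\gamma(z)=\frac{(e^{(\gamma-1)z}-1)(1-e^{-\gamma z})}{1+e^{-z}}.
\]
Write $g=g_\alpha$. The function $g(z)e^{-\beta z}$ is increasing in $z$, is at most $1$, and is at least $1/3$ when $\beta z\ge2$.

Consider a mechanism that draws and announces a data-independent label, and then runs the $\RR_z$ specified by the label. It has $e^{(\gamma-1)D_\gamma}=1+\E g_\gamma(z)$, and we call $\E g_\gamma(z)$ its \emph{cost} at order $\gamma$. By joint convexity, it suffices to check privacy against deterministic adversaries.

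\subsection{The Two Mechanisms}

Take $\alpha\ge2$, $n\ge1$, $t_0\ge0$, $z_0>0$ and $0<c\le1/2$. For $1\le j\le n$, put
\[
R=1+cg(z_0),\qquad w=\beta\delta,\qquad t_j=t_0+4j/\beta,\qquad z_j=2z_0-t_j,\qquad V_j=wg(z_j).
\]
We assume that
\begin{equation}\label{eq.conditions}
t_n\le z_0-4/\beta,\qquad g(t_n)\le R-1,\qquad V_1\le R-1 .
\end{equation}
Define $c_j$ and $d_j$ by $c_jg(z_0)=V_j/2$ and $d_jg(z_0)=\frac58g(t_j)$. We have $V_{j+1}\le e^{-4}V_j$ and $g(z_j)\ge e^4g(z_0)$. It follows that $\sum_jc_j\le c$, $w\le c_j$ and $d_j\le c$, so the following mechanisms are well defined.

\paragraph{Mechanism $\cM_1$.} On its first query it announces a label. The label is $j\in\{1,\dots,n\}$ with probability $c_j$, is $0$ with probability $c-\sum_jc_j$, and is $\bot$ otherwise. On its second query it runs $\RR_0$ if the label is $\bot$, and $\RR_{z_0}$ otherwise, with one exception. If the label is $j\ge1$ and the query is \texttt{high}, it runs $\RR_{z_j}$ with probability $w/c_j$ and $\RR_0$ otherwise, and it says which.

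\paragraph{Mechanism $\cM_2$.} It answers one query $j\in\{0,\dots,n\}$. For $j=0$ it runs $\RR_{z_0}$ with probability $c$. For $j\ge1$ it runs $\RR_{t_j}$ with probability $1/2$ and $\RR_{z_0}$ with probability $c-d_j$. In all remaining cases it runs $\RR_0$. It always says which one it ran.

\begin{lemma}\label{lem.private}
Let $e^{\beta\eps}=R$. Then $\cM_1$ is $\delta$-approximately $(\alpha,\eps)$-RDP, and $\cM_2$ is $(\alpha,\eps)$-RDP.
\end{lemma}

\begin{proof}
On query $0$, the cost of $\cM_2$ at order $\gamma$ is $cg_\gamma(z_0)$. On query $j\ge1$ it is
\begin{equation}\label{eq.cost2}
cg_\gamma(z_0)+\big[\tfrac12g_\gamma(t_j)-d_jg_\gamma(z_0)\big].
\end{equation}
At $\gamma=\alpha$ the bracket equals $-g(t_j)/8$, so the cost is at most $R-1$.

An adversary against $\cM_1$ that never asks \texttt{high} on a label $j\ge1$ incurs the cost $cg_\gamma(z_0)$. Otherwise, let $j\ge1$ be the least label on which it does. Its view contains a component $\RR_{z_j}$ of weight $w$. In each of the two distributions, remove mass from the likelier outcome of this component. Stop when mass $\delta$ has been removed or the two outcomes are equally likely.

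What remains is a component $\RR_{z'}$ of smaller weight, in which either $z'=0$ or $e^{z'}\le e^{z_j}(1-\delta/w)$. In both cases $z'\le z_j-1/\beta$. Before renormalization, the total cost is therefore at most
\begin{equation}\label{eq.cost1}
cg_\gamma(z_0)+\Big[wg_\gamma(z_j-1/\beta)+\sum_{i>j}wg_\gamma(z_i)-c_jg_\gamma(z_0)\Big].
\end{equation}
At $\gamma=\alpha$ the bracket is at most $V_j\big(\frac1e+\frac1{e^4-1}-\frac12\big)\le-V_j/10$, while $\delta cg(z_0)\le e^{-4}V_j$. So \eqref{eq.cost1} is at most $(1-\delta)cg(z_0)$. Renormalization divides the cost by a number that is at least $1-\delta$.
\end{proof}

\begin{lemma}\label{lem.attack}
$\concomp(\cM_1,\cM_2)$ is not $\delta'$-approximately $(\alpha,2\eps)$-RDP for any $\delta'\le n\delta/150$.
\end{lemma}

\begin{proof}
The adversary obtains the label of $\cM_1$ and sends it to $\cM_2$, sending $0$ in place of $\bot$. It then makes its second query to $\cM_1$. This query is \texttt{high} exactly when $\cM_2$ has run $\RR_{t_j}$. Since $z_j+t_j=2z_0$, the likelihood ratio of the view never exceeds $\lambda=e^{2z_0}$. Hence $\Psi_\mu=F$ on the view, for $\mu=\alpha\lambda^\beta$.

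We compute $\int F$ one label at a time, comparing with
\[
R^2=(1-c)R+c(1+g(z_0))R .
\]
The labels $\bot$ and $0$ contribute exactly their shares of this sum. The label $j\ge1$ contributes its share $c_j(1+g(z_0))R$, plus
\[
-c_j(1+g(z_0))\frac{g(t_j)}8+\frac{1+g(t_j)}2\big(V_j-c_jg(z_0)\big).
\]
Since $g(z_0)\ge1$, we have $c_j(1+g(z_0))\le V_j$. So this excess is at least
\[
\frac{V_jg(t_j)}8\ge\frac{\beta\delta\lambda^\beta}{72}\ge\frac{\mu\delta}{144}.
\]
Thus $\int\Psi_\mu\ge R^2+\mu n\delta/144$. By \eqref{eq.easy}, a $\delta'$-approximate guarantee would give $\int\Psi_\mu\le R^2+\mu\delta'$.
\end{proof}

\subsection{Choosing the Parameters}

\begin{proof}[Proof of Theorem~\ref{thm.lower}(a)]
Let $\sigma=\min\{\eps,\frac1{3\beta}\log\frac1{2\alpha\delta}\}$, so that $n=\lfloor\beta\sigma/4\rfloor$. Take $z_0=\eps+\sigma$, $t_0=\eps-\sigma$ and $c=(e^{\beta\eps}-1)/g(z_0)$. Then $R=e^{\beta\eps}$ and $c\le3e^{-\beta\sigma}\le1/2$. We have $t_n\le\eps\le z_0-4/\beta$, and hence $g(t_n)\le R-1$. Finally,
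\[
V_1\le\beta\delta e^{\beta(\eps+3\sigma)}\le R/2\le R-1 .
\]
So \eqref{eq.conditions} holds, and Lemmas~\ref{lem.private} and~\ref{lem.attack} apply.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm.lower}(b)]
Here privacy must be checked at every order. Fix $\rho$ and let $\delta\to0$. Put
\[
\alpha_0=\sqrt{\log(1/\delta)/(5\rho)},\qquad z_0=\rho(2\alpha_0-1),\qquad b(\gamma)=e^{\rho\gamma(\gamma-1)}-1 .
\]
Thus $b(\gamma)$ is the cost that $\rho$-zCDP allows at order $\gamma$. Since $g_\gamma(z)\le e^{(\gamma-1)z}-1$, for all $\gamma>1$ we have
\begin{equation}\label{eq.bump}
\frac{g_\gamma(z)}{b(\gamma)}\le\max\{1,z/\rho\}\,e^{(\gamma-1)(z-\rho\gamma)}\le\max\{1,z/\rho\}\,e^{(z-\rho)^2/(4\rho)}.
\end{equation}

Let $r(\gamma)=g_\gamma(z_0)/b(\gamma)$. For $z=z_0$, the middle exponent in \eqref{eq.bump} is $\rho(\alpha_0-1)^2-\rho(\gamma-\alpha_0)^2$. So \eqref{eq.bump} for small $\gamma$, and the formula for $g_\gamma$ for large $\gamma$, give
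\[
r(\gamma)\,e^{-\rho(\alpha_0-1)^2}=
\begin{cases}
o(1),&1<\gamma<\alpha_0/2,\\
(1+O(e^{-\rho\alpha_0}))\,e^{-\rho(\gamma-\alpha_0)^2},&\gamma\ge\alpha_0/2,
\end{cases}
\]
uniformly in $\gamma$. Hence $r$ attains its maximum at a point $\alpha$ of the window $I=[\alpha_0-\alpha_0^{-2},\alpha_0+\alpha_0^{-2}]$. Put $c=1/r(\alpha)$, which tends to $0$. Then $cr(\gamma)\le1$ for all $\gamma$, and $R=1+b(\alpha)$, which corresponds to $\eps=\rho\alpha$. Moreover,
\begin{equation}\label{eq.slack}
cr(\gamma)\le1-\tfrac12\rho\alpha_0^{-4}\quad\text{for }\gamma\notin I,\qquad cr(\gamma)=o(1)\quad\text{for }\gamma<\alpha_0/2 .
\end{equation}

Take $t_0=0$ and $n=\lfloor\beta\sqrt\rho/4\rfloor=(1+o(1))\sqrt{\log(1/\delta)/80}$. Then $t_j\le\sqrt\rho$, so $\RR_{t_j}$ is $(\rho/2)$-zCDP \cite{BS16}. Also $z_j\le4\rho\alpha_0$ and $\delta=e^{-5\rho\alpha_0^2}$. Together with \eqref{eq.bump}, these facts give, for all $\gamma>1$,
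\begin{equation}\label{eq.tiny}
\frac{g_\gamma(t_j)}{b(\gamma)}\le\frac1{1+e^{\rho\gamma(\gamma-1)/2}},\qquad
\sum_{j=1}^n\frac{wg_\gamma(z_j)}{b(\gamma)}\le O(\alpha_0^3)\,e^{-\rho\alpha_0^2}.
\end{equation}
In particular, \eqref{eq.conditions} holds.

The removal of mass in the proof of Lemma~\ref{lem.private} does not depend on $\gamma$. So it remains to show, for every $\gamma$, that \eqref{eq.cost2} is at most $b(\gamma)$ and that \eqref{eq.cost1} is at most $(1-\delta)b(\gamma)$.

For $\gamma\notin I$, drop the negative terms and use \eqref{eq.slack} and \eqref{eq.tiny}. The ratio of \eqref{eq.cost2} to $b(\gamma)$ is at most $1/4+o(1)$ if $\gamma<\alpha_0/2$. In all other cases, the positive terms in the brackets are exponentially smaller than the slack $\frac12\rho\alpha_0^{-4}b(\gamma)$, and so is $\delta b(\gamma)$.

For $\gamma\in I$ and $4/\beta\le z\le2z_0$, we have $|\partial_\gamma\log g_\gamma(z)|\le2z=O(\alpha_0)$. Hence $g_\gamma(z)=(1+o(1))g(z)$, uniformly. The two bracket estimates in the proof of Lemma~\ref{lem.private} hold with constant relative margins, so they persist on $I$. Thus \eqref{eq.cost2} is at most $cg_\gamma(z_0)\le b(\gamma)$, and \eqref{eq.cost1} is at most $(1-\delta)cg_\gamma(z_0)\le(1-\delta)b(\gamma)$.

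Therefore $\cM_1$ is $\delta$-approximately $\rho$-zCDP and $\cM_2$ is $\rho$-zCDP. By Lemma~\ref{lem.attack}, their concurrent composition is not $(n\delta/150)$-approximately $(\alpha,2\rho\alpha)$-RDP. Finally, $n/150\ge\sqrt{\log(1/\delta)}/2000$ for small $\delta$.
\end{proof}

\begin{thebibliography}{WRRW23}

\bibitem[BN15]{BN15} B.~Bouchard and M.~Nutz. Arbitrage and duality in nondominated discrete-time models. \emph{Annals of Applied Probability}, 2015.

\bibitem[BS78]{BS78} D.~Bertsekas and S.~Shreve. \emph{Stochastic Optimal Control: The Discrete-Time Case}. Academic Press, 1978.

\bibitem[BS16]{BS16} M.~Bun and T.~Steinke. Concentrated differential privacy: simplifications, extensions, and lower bounds. In \emph{TCC}, 2016.

\bibitem[DMNS06]{DMNS06} C.~Dwork, F.~McSherry, K.~Nissim, and A.~Smith. Calibrating noise to sensitivity in private data analysis. In \emph{TCC}, 2006.

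\bibitem[DRS22]{DRS22} J.~Dong, A.~Roth, and W.~Su. Gaussian differential privacy. \emph{Journal of the Royal Statistical Society B}, 2022.

\bibitem[HST+23]{HST23} S.~Haney, M.~Shoemate, G.~Tian, S.~Vadhan, A.~Vyrros, V.~Xu, and W.~Zhang. Concurrent composition for interactive differential privacy with adaptive privacy-loss parameters. In \emph{CCS}, 2023. Extended version, arXiv:2309.05901.

\bibitem[HSV24]{HSV24} M.~Henzinger, R.~Safavi, and S.~Vadhan. Concurrent composition for differentially private continual mechanisms. arXiv:2411.03299.

\bibitem[Hub65]{Hub65} P.~Huber. A robust version of the probability ratio test. \emph{Annals of Mathematical Statistics}, 1965.

\bibitem[Kec95]{Kec95} A.~Kechris. \emph{Classical Descriptive Set Theory}. Springer, 1995.

\bibitem[LV17]{LV17} L.~Leskel\"a and M.~Vihola. Conditional convex orders and measurable martingale couplings. \emph{Bernoulli}, 2017. arXiv:1404.0999.

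\bibitem[Lyu22]{Lyu22} X.~Lyu. Composition theorems for interactive differential privacy. In \emph{NeurIPS}, 2022.

\bibitem[Mir17]{Mir17} I.~Mironov. R\'enyi differential privacy. In \emph{CSF}, 2017.

\bibitem[PS22]{PS22} N.~Papernot and T.~Steinke. Hyperparameter tuning with R\'enyi differential privacy. In \emph{ICLR}, 2022.

\bibitem[RHL+26]{RHL26} M.~Regehr, B.~Hu, E.~Leeman, P.~Manurangsi, P.~Tholoniat, and M.~L\'ecuyer. Privacy filters are captured by residues: a characterization of free natural filters and the cost of adaptivity. arXiv:2602.15815, 2026.

\bibitem[VW21]{VW21} S.~Vadhan and T.~Wang. Concurrent composition of differential privacy. In \emph{TCC}, 2021.

\bibitem[VZ23]{VZ23} S.~Vadhan and W.~Zhang. Concurrent composition theorems for differential privacy. In \emph{STOC}, 2023. arXiv:2207.08335.

\bibitem[WRRW23]{WRRW23} J.~Whitehouse, A.~Ramdas, R.~Rogers, and Z.~S.~Wu. Fully adaptive composition in differential privacy. In \emph{ICML}, 2023.

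\end{thebibliography}

\end{document}
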